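\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\zfc}{\textrm{ZFC}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\p}{\mathcal{P}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rest}{\mathbin{\restriction}}

\title[Weak Distributivity and Suslin Trees]
{Weak Distributivity, Suslin Trees, and Exponents Below the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
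We show that when $\kappa$ is regular and $\lambda^\kappa=\lambda$,
weak $(\lambda,\kappa)$-distributivity of a complete Boolean algebra is a
chain condition on its $\lambda$-generated subalgebras.
Hathaway's theorem that weak distributivity implies distributivity at a
weakly compact cardinal turns out to hold at a regular $\kappa>\omega$
exactly when there is no $\kappa$-Suslin tree.
This answers his question about $\omega_1$.
We then go below the continuum.
For $\omega_1$-distributive algebras, weak $(\lambda,\omega)$-distributivity
is equivalent to $(\lambda,2)$-distributivity for every
$\lambda<\aleph_{\omega_2}$, and for every $\lambda$ if $0^\sharp$ does not exist.
For arbitrary algebras the two laws are equivalent at each
$\aleph_n\ge\max\{\mf b,\non(\mc N)\}$.
\end{abstract}

\maketitle

\section{Introduction}

We write ${^AB}$ for the set of all functions from $A$ into $B$.
For ordinal valued functions with a common domain, $f\le g$ means that
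the inequality holds at every point.
Throughout, $\mbb B$ is a complete Boolean algebra,
$\lambda$ is an infinite cardinal, and $\kappa$ is an infinite regular cardinal.
Our terminology for distributive laws is that of \cite{Jech} and \cite{H2},
and we use these laws only through their meaning for forcing:

\begin{fact}\label{forcingfact}
The algebra $\mbb B$ is $(\alpha,\nu)$-distributive iff it adds no new
function from $\alpha$ to $\nu$.
It is weakly $(\lambda,\kappa)$-distributive iff it forces that for each
$f:\lambda\to\kappa$ there is a ground model function $g:\lambda\to\kappa$
with $f\le g$.
\end{fact}

Hathaway \cite{H2} found two situations in which the weak law implies the strong one.
First, weak $(\lambda^\omega,\omega)$-distributivity implies
$(\lambda,2)$-distributivity.
Second, if $\kappa$ is weakly compact, then a weakly
$(2^\kappa,\kappa)$-distributive algebra that adds no bounded subset of
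$\kappa$ adds no subset of $\kappa$.
He noted that a Suslin algebra refutes the second statement at $\omega_1$.
He asked \cite[Question 5.3]{H2} whether it is consistent that
$(\omega_1,2)$-distributivity follows from $(\omega,\lambda)$-distributivity
and weak $(\lambda,\omega_1)$-distributivity for all $\lambda$.
His partial answer assumes a chain condition and weak laws at further cardinals.

We begin by identifying what the weak law says when $\lambda^\kappa=\lambda$.
A complete Boolean algebra $\mbb C$ is \emph{locally $\kappa$-c.c.}\ if the
nonzero $c$ for which $\mbb C\rest c$ is $\kappa$-c.c.\ are dense.
Generation will always mean complete generation.

\begin{theorem*}[A]
If $\lambda^\kappa=\lambda$, then $\mbb B$ is weakly
$(\lambda,\kappa)$-distributive iff every complete subalgebra of $\mbb B$
with at most $\lambda$ generators is locally $\kappa$-c.c.
\end{theorem*}

Locally $\omega$-c.c.\ means atomic, so the case $\kappa=\omega$ gives
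Hathaway's first theorem.
The exact form of his second theorem is as follows.

\begin{theorem*}[B]
For regular $\kappa>\omega$, the following are equivalent.
\begin{itemize}
\item[1)] There is no $\kappa$-Suslin tree.
\item[2)] For every $\lambda\ge\kappa$, every $\mbb B$ that is weakly
 $(\lambda^\kappa,\kappa)$-distributive and $(\alpha,2)$-distributive
 for all $\alpha<\kappa$ is $(\lambda,2)$-distributive.
\item[3)] Every $\mbb B$ that is weakly $(\lambda,\kappa)$-distributive and
 $(\alpha,\lambda)$-distributive for all $\lambda$ and all $\alpha<\kappa$
 is $(\kappa,2)$-distributive.
\end{itemize}
\end{theorem*}

Thus the statement in Hathaway's question is equivalent to Suslin's Hypothesis,
and the answer is yes.
The statement follows from $\textrm{MA}(\omega_1)$ \cite{ST}, and by a theorem of
Jensen it is consistent with CH \cite{DJ}.
In $L$, the conditions of Theorem (B) characterize weak compactness \cite{Jensen}.

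These results concern domination on a set of size at least $2^\kappa$.
Let $\cov_\kappa(\lambda)$ be the cofinality of
$\langle[\lambda]^{\le\kappa},\subseteq\rangle$.
For $\lambda\ge\kappa$ we have $\lambda^\kappa=2^\kappa\cdot\cov_\kappa(\lambda)$,
and $\cov_\kappa(\lambda)=\lambda$ when $\kappa<\lambda<\kappa^{+\omega}$.
The factor $2^\kappa$ cannot simply be erased: the Lebesgue measure algebra
is weakly $(\lambda,\omega)$-distributive for all $\lambda<\add(\mc N)$,
where $\mc N$ is the null ideal \cite[524M]{Fremlin}.
Our next theorem says that an algebra which separates the two laws at
$\lambda$ must already add a sequence of length $\kappa^+$,
however large $2^\kappa$ is.
It uses the hypothesis
\begin{equation}\tag{$*$}
\cov_\kappa(\nu)\le\lambda
\text{ for every cardinal $\nu$ with }\nu^{+\kappa^{++}}\le\lambda .
\end{equation}
This is trivially true if $\lambda<\kappa^{+\kappa^{++}}$ or
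$\cov_\kappa(\lambda)\le\lambda$.
If $0^\sharp$ does not exist, it is true for all $\lambda$, because then
Jensen's covering theorem (see \cite{Jech}) gives $\cov_\kappa(\nu)\le\nu^+$.

\begin{theorem*}[C]
Assume $\kappa^{<\kappa}=\kappa<\lambda$ and $(*)$.
Then $\mbb B$ is $(\lambda,2)$-distributive iff
\begin{itemize}
\item[1)] $\mbb B$ is weakly $(\lambda,\kappa)$-distributive and
\item[2)] $\mbb B$ is $(\kappa^+,2^\lambda)$-distributive.
\end{itemize}
\end{theorem*}

For $\kappa=\omega$ this covers every uncountable $\lambda<\aleph_{\omega_2}$
in $\zfc$.
If no distributivity at all is assumed, we can still replace the factor
$2^\omega$ by two cardinal characteristics, the bounding number and the least
size of a non-null set (see \cite{Blass}).

\begin{theorem*}[D]
Let $\mu=\max\{\mf b,\non(\mc N),\cov_\omega(\lambda)\}$.
If $\mbb B$ is weakly $(\mu,\omega)$-distributive, then it is
$(\lambda,2)$-distributive.
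\end{theorem*}

Theorems (C) and (D) have counterparts for the cofinality
$\cf({^\lambda\kappa})$ of $\langle{^\lambda\kappa},\le\rangle$.
This cofinality is $2^\lambda$ when $\lambda^\kappa=\lambda$; see \cite{H1}.
In particular CH implies $\cf({^{\omega_1}\omega})=2^{\omega_1}$, a result of Kunen.
Jech and Prikry \cite{JP1,JP2} asked whether this last equality can fail
(see also \cite[8.1]{Miller}) and proved it under several hypotheses on the
continuum. Szyma\'nski \cite{Szymanski} studied these cofinalities when $2^\omega$ is
real-valued measurable.
We show that $\cf({^\lambda\kappa})^{\kappa^+}=2^\lambda$ under the hypotheses
of Theorem (C), and that Kunen's conclusion already follows from
$\mf b=\non(\mc N)=\omega_1$.

Theorems (A) and (B) are exact.
We do not know whether $(*)$ is needed in Theorem (C) or whether the bound in
Theorem (D) is optimal, and our results do not decide the question of Jech
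and Prikry in general.

\section{Functions from $\lambda^\kappa$ to $\kappa$}

The idea of the first proof is to cut every sum of length $\kappa$ down to an
initial segment.
It goes back to Bukovsk\'y's characterization of $\kappa$-c.c.\ extensions
\cite{Bukovsky}, of which Theorem (A) is a local relative.

\begin{theorem*}[A]
If $\lambda^\kappa=\lambda$, then $\mbb B$ is weakly
$(\lambda,\kappa)$-distributive iff every complete subalgebra of $\mbb B$
with at most $\lambda$ generators is locally $\kappa$-c.c.
\end{theorem*}
\begin{proof}
Assume the chain condition, and let $\dot f$ name a function from $\lambda$ to $\kappa$.
The Boolean values $\|\dot f(\alpha)=\beta\|$ generate a locally
$\kappa$-c.c.\ algebra $\mbb C$.
If $\mbb C\rest c$ is $\kappa$-c.c., then each $\dot f(\alpha)$ has fewer than
$\kappa$ possible values below $c$, so $c$ forces a ground model bound on $\dot f$.
These elements $c$ have sum $1$.

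Now assume the weak law.
Let $\mbb C$ be generated by $X$, where $|X|\le\lambda$, and fix a nonzero
$c\in\mbb C$.
Choose a subalgebra $\mbb A$ with $X\subseteq\mbb A\subseteq\mbb C$ and
$|\mbb A|\le\lambda$ that is closed under sums of at most $\kappa$ elements.
For $\vec a\in{^\kappa\mbb A}$, let $\dot f(\vec a)$ name the least $\xi$ such that
$a_\xi$ is in the generic filter, or $0$ if there is none.
As $|{^\kappa\mbb A}|\le\lambda$, some nonzero $q\le c$ in $\mbb B$ forces
$\dot f\le g$ for some $g:{^\kappa\mbb A}\to\kappa$.
Let $h:\mbb C\to\mbb B\rest q$ be the complete homomorphism $h(a)=a\wedge q$.

The algebra $h[\mbb A]$ is $\kappa$-c.c.
Indeed, if the elements $h(a_\xi)$ for $\xi<\kappa$ were nonzero and pairwise
disjoint, then $h(a_\xi)$ would force $\dot f(\vec a)=\xi$, which is impossible
for $\xi>g(\vec a)$.
It follows that each $Y\subseteq h[\mbb A]$ has the same sum in $\mbb B$ as one of its
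subsets of size less than $\kappa$.
Otherwise we could choose $y_\xi\in Y$ for $\xi<\kappa$ so that the differences
$y_\xi-\sum_{\eta<\xi}y_\eta$ form an antichain in $h[\mbb A]$.
So $h[\mbb A]$ is a complete subalgebra of $\mbb B\rest q$.
Its preimage is a complete subalgebra of $\mbb C$ that includes $X$, and hence
$h[\mbb C]=h[\mbb A]$.

Let $c'\le c$ be the least element of $\mbb C$ above $q$.
Then $h$ is injective on $\mbb C\rest c'$, so $\mbb C\rest c'$ is $\kappa$-c.c.
\end{proof}

The remaining theorems come from lemmas about models.
In these lemmas $M$ is a transitive model of $\zfc$, of which only finitely
many axioms are used.
The ordinals $\kappa$, $\lambda$, $\mu$ are infinite cardinals of $M$, and
$\kappa$ is regular in $M$.
\emph{All sizes, cofinalities and cardinal arithmetic are computed in $M$},
and cardinals of $M$ need not be cardinals of the universe.
To pass to $\mbb B$, we work in a generic extension and let $M$ be the ground model.

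\begin{definition}
We say that $M$ \emph{dominates} ${^\mu\kappa}$ if for every $f:\mu\to\kappa$
there is $g:\mu\to\kappa$ in $M$ with $f\le g$.
The same then holds for functions on any set in $M$ of size at most $\mu$.
We say that $M$ \emph{captures} a function $x$ with domain $I\in M$ if some
function $F\in M$ satisfies $x(i)\in F(i)$ and $|F(i)|<\kappa$ for all $i\in I$.
\end{definition}

\begin{lemma}\label{capture}
Suppose $M$ dominates ${^\mu\kappa}$.
Let $E\in M$ be a function on a set $I$ of size at most $\mu$, and let
$x(i)\in E(i)$ for all $i\in I$.
If $|E(i)|\le\kappa$ for all $i$, or if $|E(i)|^\kappa\le\mu$ for all $i$,
then $M$ captures $x$.
\end{lemma}
\begin{proof}
In the first case, enumerate each $E(i)$ in $M$ in type at most $\kappa$, and
dominate the function that sends $i$ to the index of $x(i)$.

In the second case, consider the pairs $(i,e)\in M$ where $e:\kappa\to E(i)$ is
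injective.
There are at most $\mu$ of them.
Let $f(i,e)$ be the $\xi$ with $e(\xi)=x(i)$, or $0$ if there is none, and take
$g\ge f$ in $M$.
Obtain $F(i)$ by deleting from $E(i)$ all points $e(\xi)$ with $\xi>g(i,e)$.
Then $x(i)\in F(i)$, and no injection $e\in M$ maps $\kappa$ into $F(i)$.
\end{proof}

The next lemma glues captured pieces together.
It is a form of Kurepa's argument about trees with narrow levels.

\begin{lemma}\label{glue}
In $M$, let $\mc S$ be a family of sets with union an ordinal $\beta$, such that any
$\kappa$ members of $\mc S$ are included in a single member.
Let $F\in M$ assign to each $t\in\mc S$ a set $F(t)\subseteq\p(t)$ of size less
than $\kappa$.
Then every $A\subseteq\beta$ satisfying
\begin{equation}\label{traces}
(\forall t\in\mc S)\ A\cap t\in F(t)
\end{equation}
is in $M$, and there are fewer than $\kappa$ such sets $A$.
\end{lemma}
\begin{proof}
Work in $M$, with $t$ and $u$ ranging over $\mc S$.
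For a family $Z$ of sets, write $Z\rest t=\{a\cap t:a\in Z\}$.
Put
\begin{align*}
F_1(t)&:=\{a\in F(t):(\forall u\subseteq t)\ a\cap u\in F(u)\},\\
F_2(t)&:=\bigcap_{u\supseteq t}F_1(u)\rest t .
\end{align*}
The sets $F_1(u)\rest t$ decrease as $u\supseteq t$ increases, and they have size
less than $\kappa$.
By directedness they equal $F_2(t)$ for all sufficiently large $u$.
Hence $F_2(u)\rest t=F_2(t)$ whenever $t\subseteq u$.

We claim that for some $t^*$, the restriction map $F_2(u)\to F_2(t^*)$ is
injective for all $u\supseteq t^*$.
If not, build an increasing sequence $\langle t_\xi:\xi\le\kappa\rangle$ such that
two distinct members of $F_2(t_{\xi+1})$ agree on $t_\xi$.
Extend them to members $a_\xi,b_\xi$ of $F_2(t_\kappa)$.
These agree on $t_\xi$ and differ on $t_{\xi+1}$, so the pairs $(a_\xi,b_\xi)$ are
distinct.
This contradicts $|F_2(t_\kappa)|<\kappa$.

For $a\in F_2(t^*)$, let $A_a$ be the union of the unique extensions of $a$ in the
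sets $F_2(u)$ for $u\supseteq t^*$.
Now step outside $M$.
If $A$ satisfies (\ref{traces}), then $A\cap t\in F_2(t)$ for all $t$, and so
$A=A_a$ for $a=A\cap t^*$.
\end{proof}

\begin{lemma}\label{stepup}
Let $\lambda\ge\kappa$ and $\mu=\lambda^\kappa$.
If $\p(\kappa)\subseteq M$ and $M$ dominates ${^\mu\kappa}$, then
$\p(\lambda)\subseteq M$.
\end{lemma}
\begin{proof}
Let $A\subseteq\lambda$ and $\mc S=([\lambda]^\kappa)^M$.
For $t\in\mc S$, the set $A\cap t$ belongs to $\p(t)^M$, which has size $2^\kappa$.
Since $(2^\kappa)^\kappa\le\mu$, Lemma~\ref{capture} shows that $M$ captures
$t\mapsto A\cap t$.
Now apply Lemma~\ref{glue}.
\end{proof}

So every $(\kappa,2)$-distributive, weakly $(\lambda^\kappa,\kappa)$-distributive
algebra is $(\lambda,2)$-distributive.
In \cite[Theorem 4.7]{H2} this conclusion was reached under hypotheses on the tower
number and the continuum.

\section{Suslin Trees}

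A \emph{$\kappa$-Suslin tree} is a tree of height $\kappa$ with no chain and no
antichain of size $\kappa$.
In \cite[Lemma 3.1]{H2}, domination is applied to a function on the branches of
${^{<\kappa}2}$.
We apply it to a function on the antichains instead.
The second half of the proof is the kind of argument needed for the result on
c.c.c.\ algebras that \cite{H2} attributes to Baumgartner and Blass.

\begin{lemma}\label{suslin}
Let $\kappa>\omega$, and suppose $M$ dominates ${^\mu\kappa}$ for $\mu=2^\kappa$.
Let $a:\kappa\to2$ be such that $a\notin M$ but $a\rest\alpha\in M$ for all
$\alpha<\kappa$.
Then $a$ is a branch through a tree that is $\kappa$-Suslin in $M$.
\end{lemma}
\begin{proof}
Let $I$ be the set of all sequences $\vec s=\langle s_\xi:\xi<\kappa\rangle$ in $M$ of
pairwise incomparable elements of ${^{<\kappa}2}$.
Then $|I|\le(2^{<\kappa})^\kappa=\mu$.
Let $f(\vec s)$ be the unique $\xi$ with $s_\xi\subseteq a$, or $0$ if there is none.
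Take $g\ge f$ in $M$.

In $M$, let $T_0$ be the tree of those $s\in{^{<\kappa}2}$ that do not extend
$s_\xi$ for any $\vec s\in I$ and $\xi>g(\vec s)$.
All proper initial segments of $a$ belong to $T_0$.
No antichain of $T_0$ in $M$ has size $\kappa$, since a tail of any enumeration of it
would have been removed.

Let $T\in M$ be the subtree of those nodes that have two incomparable extensions in
$T_0$.
Each $a\rest\alpha$ is in $T$, for otherwise $a$ would be the union of the extensions
of $a\rest\alpha$ in $T_0$, and this union is in $M$.
So $T$ has height $\kappa$.
Suppose $b:\kappa\to2$ is a branch through $T$ and $b\in M$.
Each $b\rest\alpha$ has an extension in $T_0$ that leaves $b$.
Hence
$$(b\rest\gamma)^\frown\langle1-b(\gamma)\rangle\in T_0$$
for unboundedly many $\gamma<\kappa$.
These nodes form an antichain of size $\kappa$ in $M$, a contradiction.
So in $M$ the tree $T$ has neither a chain nor an antichain of size $\kappa$.
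\end{proof}

This is all we need for the main result of the section.

\begin{theorem*}[B]
For regular $\kappa>\omega$, the following are equivalent.
\begin{itemize}
\item[1)] There is no $\kappa$-Suslin tree.
\item[2)] For every $\lambda\ge\kappa$, every $\mbb B$ that is weakly
 $(\lambda^\kappa,\kappa)$-distributive and $(\alpha,2)$-distributive
 for all $\alpha<\kappa$ is $(\lambda,2)$-distributive.
\item[3)] Every $\mbb B$ that is weakly $(\lambda,\kappa)$-distributive and
 $(\alpha,\lambda)$-distributive for all $\lambda$ and all $\alpha<\kappa$
 is $(\kappa,2)$-distributive.
\end{itemize}
\end{theorem*}
\begin{proof}
Assume 1), and force with an algebra as in 2).
Since $\lambda^\kappa\ge2^\kappa$, Lemma~\ref{suslin} shows that no subset of $\kappa$
is added.
By Lemma~\ref{stepup}, no subset of $\lambda$ is added.
Clearly 2) implies 3).

The last implication is the counterexample of \cite{H2}.
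Given a $\kappa$-Suslin tree, prune it so that every node has extensions on all higher
levels, and let $\mbb B$ be its regular open algebra.
Then $\mbb B$ is $\kappa$-c.c., so it is weakly $(\lambda,\kappa)$-distributive for all
$\lambda$.
Every dense open set contains all nodes above some level, so $\mbb B$ adds no sequence
of ordinals of length less than $\kappa$.
The generic branch is a new subset of a set of size $\kappa$, so 3) fails.
\end{proof}

\section{Functions from $\lambda$ to $\kappa$}

When $\lambda<2^\kappa$, there are too few coordinates to test a given element of
${^\kappa2}$ against all others at once.
We test it against one element at a time, and let the dominating functions decide
which element comes next.
The point is that this search ends in fewer than $\kappa^+$ steps, and that $\lambda$
searches can be run in parallel.

For the next two lemmas, assume that $\kappa^{<\kappa}=\kappa<\lambda$ in $M$, that $M$
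dominates ${^\lambda\kappa}$, and that
\begin{equation}\label{closure}
{^{\kappa^+}Z}\subseteq M\quad\text{for every $Z\in M$ with $|Z|\le2^\lambda$.}
\end{equation}
In particular $\p(\kappa)\subseteq M$.
Call a cardinal $\beta$ of $M$ \emph{good} if $M$ captures every function
$x:I\to\p(\beta)$ with $I\in M$ and $|I|\le\lambda$.
If $\beta$ is good, then $M$ also captures $x$ whenever $x(i)\subseteq Y_i$ for a
sequence $\langle Y_i:i\in I\rangle\in M$ of sets of size at most $\beta$.

\begin{lemma}\label{search}
The cardinal $\kappa$ is good.
\end{lemma}
\begin{proof}
Let $x:I\to{^\kappa2}$, and fix a well-ordering of ${^\kappa2}$ in $M$.

Any sequence $\vec g=\langle g_\xi:\xi<\kappa^+\rangle$ of functions from $I$ to
$\kappa$ determines a search at each $i\in I$, as follows.
At step $\xi$, let $y_\xi(i)$ be the least element of ${^\kappa2}$ that extends none of
the nodes $s_\eta(i)$ for $\eta<\xi$, and put
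$$s_\xi(i):=y_\xi(i)\rest g_\xi(i).$$
If there is no such element, the search at $i$ stops.
Observe that $y_\xi(i)$ depends only on $\vec g\rest\xi$.

We choose $\vec g$ by recursion.
Given $\vec g\rest\xi$, define $f_\xi:I\to\kappa$ by
$$f_\xi(i):=\min\{\gamma:x(i)(\gamma)\ne y_\xi(i)(\gamma)\}+1$$
if $y_\xi(i)$ is defined and differs from $x(i)$, and by $f_\xi(i):=0$ otherwise.
Let $g_\xi\in M$ dominate $f_\xi$.
By (\ref{closure}) we have $\vec g\in M$, so all the searches can be carried out in $M$.

Fix $i$.
The nodes $s_\xi(i)$ are pairwise distinct, because $y_\xi(i)$ extends $s_\xi(i)$ and no
earlier node.
As $|{^{<\kappa}2}|=\kappa$, the search at $i$ stops at some step $\xi_i<\kappa^+$.
Then $x(i)$ extends $s_\eta(i)$ for some $\eta<\xi_i$.
By the choice of $g_\eta$, this is possible only if $x(i)=y_\eta(i)$.
Thus $x(i)$ belongs to
$$E(i):=\{y_\eta(i):\eta<\xi_i\}.$$
We have $E\in M$ and $|E(i)|\le\kappa$, so Lemma~\ref{capture} applies.
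\end{proof}

\begin{lemma}\label{induction}
If $(*)$ holds in $M$, then $\lambda$ is good.
In particular $\p(\lambda)\subseteq M$.
\end{lemma}
\begin{proof}
We show by induction that every cardinal $\beta$ of $M$ with
$\kappa\le\beta\le\lambda$ is good.
By Lemma~\ref{search} we may assume $\beta>\kappa$.
Fix $x:I\to\p(\beta)$.
By Lemma~\ref{glue}, applied to each $i$, it suffices to capture the function
$(i,t)\mapsto x(i)\cap t$ on $I\times\mc S$ for some family $\mc S$ as in that lemma.

If $\cov_\kappa(\beta)\le\lambda$, take $\mc S$ cofinal in $[\beta]^{\le\kappa}$ and of
size at most $\lambda$, and use that $\kappa$ is good.
If $\beta=\nu^+$, take $\mc S$ to be the set of ordinals below $\beta$, and use that
$\nu$ is good.

There remains the case where $\beta$ is a limit cardinal and
$\cov_\kappa(\beta)>\lambda$.
Let $\sigma=\cf(\beta)$.
We claim that $\sigma\le\kappa^+$.
Otherwise every cardinal $\nu<\beta$ satisfies $\nu^{+\kappa^{++}}\le\beta$, and so
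$\cov_\kappa(\nu)\le\lambda$ by $(*)$.
Every set in $[\beta]^{\le\kappa}$ would be bounded in $\beta$, giving
$\cov_\kappa(\beta)\le\lambda$.

Fix in $M$ an increasing sequence $\langle\beta_\eta:\eta<\sigma\rangle$ of cardinals
above $\kappa$ with supremum $\beta$.
For each $\eta$, let $F_\eta\in M$ capture $i\mapsto x(i)\cap\beta_\eta$, with
$F_\eta(i)\subseteq\p(\beta_\eta)$.
These functions belong to a set in $M$ of size at most $2^\lambda$.
So $\langle F_\eta:\eta<\sigma\rangle\in M$ by (\ref{closure}).
If $\sigma=\kappa^+$, we are done, using $\mc S=\{\beta_\eta:\eta<\sigma\}$.

Suppose $\sigma\le\kappa$.
In $M$, choose sets $Y_i\subseteq\beta$ of size at most $\kappa$ such that, for each
$\eta$, distinct members of $F_\eta(i)$ have distinct intersections with $Y_i$.
Since $\kappa$ is good, some $F'\in M$ captures $i\mapsto x(i)\cap Y_i$.
For $b\in F'(i)$ put
$$A_{i,b}:=\bigcup_{\eta<\sigma}\bigcup
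\{a\in F_\eta(i):a\cap Y_i=b\cap\beta_\eta\}.$$
If $b=x(i)\cap Y_i$, then the only $a$ contributed by $\eta$ is $x(i)\cap\beta_\eta$,
so $A_{i,b}=x(i)$.
Hence $i\mapsto\{A_{i,b}:b\in F'(i)\}$ captures $x$.
\end{proof}

\begin{theorem*}[C]
Assume $\kappa^{<\kappa}=\kappa<\lambda$ and $(*)$.
Then $\mbb B$ is $(\lambda,2)$-distributive iff it is weakly
$(\lambda,\kappa)$-distributive and $(\kappa^+,2^\lambda)$-distributive.
\end{theorem*}
\begin{proof}
If the last two laws hold, then in every generic extension the ground model dominates
${^\lambda\kappa}$ and satisfies (\ref{closure}), so Lemma~\ref{induction} applies.
Conversely, functions from $\lambda$ to $\kappa$ and $\kappa^+$-sequences of subsets of
$\lambda$ are coded by subsets of $\lambda$.
\end{proof}

\begin{corollary}\label{cofC}
If $\kappa^{<\kappa}=\kappa<\lambda$ and $(*)$ holds, then
$\cf({^\lambda\kappa})^{\kappa^+}=2^\lambda$.
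In particular, $\cf({^\lambda\omega})^{\aleph_1}=2^\lambda$ whenever
$\omega<\lambda<\aleph_{\omega_2}$.
\end{corollary}
\begin{proof}
Let $\mc D\subseteq{^\lambda\kappa}$ be cofinal and of least size.
By diagonalization $|\mc D|>\lambda$, and clearly
$\theta:=|\mc D|^{\kappa^+}\le2^\lambda$.
Take a sufficiently elementary submodel $N$ of the universe that has size $\theta$,
includes $\mc D\cup(\lambda+1)$, and is closed under $\kappa^+$-sequences.
Let $M$ be its transitive collapse.
The collapse fixes $\kappa$, $\lambda$ and each member of $\mc D$.
So $M$ satisfies the hypotheses of Lemma~\ref{induction}, and
$2^\lambda\le|M|=\theta$.
\end{proof}

\section{The Bounding Number and Null Sets}

We now take $\kappa=\omega$ and drop the closure assumption (\ref{closure}).
The search of Lemma~\ref{search} is replaced by a fixed family of tests, which we choose
at random.
Let $\mf m=\max\{\mf b,\non(\mc N)\}$.
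Perfect sets are understood to be nonempty.

\begin{lemma}\label{tests}
There are $G_\delta$ sets $G_{\alpha,i}\subseteq{^\omega2}$, for $\alpha<\mf m$ and
$i<\omega$, such that
\begin{itemize}
\item[1)] $G_{\alpha,i}\cap G_{\alpha,j}=\emptyset$ whenever $i\ne j$, and
\item[2)] for every perfect set $P$ there is $\alpha$ such that $P$ meets
 $G_{\alpha,i}$ for all but finitely many $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an unbounded family of $\mf b$ strictly increasing functions $h:\omega\to\omega$.
For each such $h$, consider a random coloring $c$ of $\bigcup_k{^{h(k)}2}$.
Independently, each node of length $h(k)$ receives each of the colors $0,\dots,k$ with
probability $4^{-k}$, and otherwise is left blank.
This defines a Borel probability measure on a compact metric space.
So there is a set $C_h$ of at most $\non(\mc N)$ colorings that meets every set of
measure one.

For $c\in C_h$ and $i<\omega$, let $G_{h,c,i}$ be the set of $y\in{^\omega2}$ such that
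every node $y\rest h(k)$ with $k>i$ is blank or has color $i$, and infinitely many of
these nodes have color $i$.
These sets are $G_\delta$, and they are pairwise disjoint for fixed $(h,c)$.
There are at most $\mf m$ pairs $(h,c)$, and we index them by $\mf m$.

Let $P$ be the set of branches of a perfect tree $T$.
Choose an increasing function $\ell$ with $\ell(n)>n$ such that each node of $T$ of
length $n$ has at least $8^{n+1}$ extensions in $T$ of length $\ell(n)$.
Call $k\ge1$ \emph{rich} for $h$ if $h(k)\ge\ell(h(k-1))$.
If only finitely many $k$ are rich for $h$, then $h$ is eventually below the function
$k\mapsto\ell^k(k)$, where $\ell^k$ is the $k$-th iterate.
So we may fix an $h$ in our family with infinitely many rich $k$.
For rich $k$, each node of $T$ of length $h(k-1)$ has at least $8^k$ extensions in $T$
of length $h(k)$.

Given $i$ and a random $c$, we try to build a branch of $T$ that lies in $G_{h,c,i}$.
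Start with the leftmost node $t_i\in T$ of length $h(i)$.
For $k>i$, extend $t_{k-1}$ to a node $t_k\in T$ of length $h(k)$ as follows.
\begin{itemize}
\item If $k$ is rich, take the leftmost extension of color $i$.
 The attempt fails if there is none.
\item If $k$ is not rich, take the leftmost extension.
 The attempt fails if it is not blank.
\end{itemize}
The node $t_{k-1}$ depends only on the colors of nodes of length at most $h(k-1)$.
So the probability of a first failure at step $k$ is at most
$$(1-4^{-k})^{8^k}+(k+1)4^{-k}\le e^{-2^k}+(k+1)4^{-k}=:\varepsilon_k .$$
Since $\sum_i\sum_{k>i}\varepsilon_k=\sum_kk\varepsilon_k<\infty$, the Borel--Cantelli
lemma shows that almost surely the attempt succeeds for all but finitely many $i$.
Some $c\in C_h$ has this property, and $(h,c)$ is as required.
\end{proof}

\begin{lemma}\label{reals}
Let $\mu=\max\{\mf m,\cov_\omega(\lambda)\}$, computed in $M$.
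If $M$ dominates ${^\mu\omega}$, then $\p(\lambda)\subseteq M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{tests} in $M$, and write the complement of $G_{\alpha,i}$ as an
increasing union of closed sets $C_{\alpha,i,n}$ for $n<\omega$.
Interpret all these sets in the universe by their codes.
By $\Pi^1_1$ absoluteness, clause 1) of Lemma~\ref{tests} remains true.

Fix $A\subseteq\lambda$.
In $M$, choose a cofinal family $\mc S\subseteq[\lambda]^\omega$ of size at most $\mu$,
and an enumeration of each $t\in\mc S$.
These enumerations turn $A\cap t$ into a point $x(t)\in{^\omega2}$.
Define $f$ on $(\mc S\times\mf m)\cup(\mc S\times\mf m\times\omega)$ by
\begin{align*}
f(t,\alpha)&:=\text{the $i$ such that }x(t)\in G_{\alpha,i},\\
f(t,\alpha,i)&:=\text{the least $n$ such that }x(t)\in C_{\alpha,i,n},
\end{align*}
with value $0$ where no such number exists.
Take $g\ge f$ in $M$, and put
$$K_t:=\bigcap_{\alpha<\mf m}\ \bigcap_{i>g(t,\alpha)}C_{\alpha,i,g(t,\alpha,i)} .$$
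Then $x(t)\in K_t$, and $K_t$ is the set of branches of a tree $T_t$, where
$\langle T_t:t\in\mc S\rangle\in M$.

For each $\alpha$, the set $K_t$ misses $G_{\alpha,i}$ for all large $i$.
So in $M$ it has no perfect subset, by clause 2) of Lemma~\ref{tests}.
Hence, in $M$, the set $K_t$ is countable and the Cantor--Bendixson derivation of $T_t$
ends with the empty tree.
This derivation is absolute.
Thus every branch of $T_t$ is an isolated branch of one of the derived trees, and so
belongs to $M$.
It follows that $x(t)\in(K_t)^M$ for every $t$.
By Lemma~\ref{capture}, $M$ captures $x$, and by Lemma~\ref{glue}, $A\in M$.
\end{proof}

\begin{theorem*}[D]
Let $\mu=\max\{\mf b,\non(\mc N),\cov_\omega(\lambda)\}$.
If $\mbb B$ is weakly $(\mu,\omega)$-distributive, then it is
$(\lambda,2)$-distributive.
\end{theorem*}
\begin{proof}
By Fact~\ref{forcingfact}, the ground model satisfies the hypothesis of
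Lemma~\ref{reals} in every generic extension by $\mbb B$.
\end{proof}

\begin{corollary}\label{cofD}
If $\max\{\mf b,\non(\mc N),\cov_\omega(\lambda)\}\le\lambda$, then
$\cf({^\lambda\omega})=2^\lambda$.
In particular, $\mf b=\non(\mc N)=\omega_1$ implies
$\cf({^{\omega_1}\omega})=2^{\omega_1}$.
\end{corollary}
\begin{proof}
Argue as in Corollary~\ref{cofC}, with $|N|=|\mc D|$ and no closure requirement on $N$,
and use Lemma~\ref{reals}.
\end{proof}

We have $\mf b=\non(\mc N)=\omega_1<2^\omega$ in the random, Sacks and Miller models
\cite{Blass}.
In these models, weak $(\omega_1,\omega)$-distributivity and
$(\omega_1,2)$-distributivity are the same law.
Under $\textrm{MA}(\omega_1)$ the measure algebra separates them.
So their equivalence is independent of $\zfc+\neg\mathrm{CH}$.

Let $\mf w$ be the least $\lambda$ such that no weakly
$(\lambda,\omega)$-distributive algebra adds a real.
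Theorem (D) and the measure algebra give
$$\add(\mc N)\le\mf w\le\max\{\mf b,\non(\mc N)\}.$$

\begin{question}
Is $\mf w\le\mf d$, or even $\mf w\le\mf b$, provable in $\zfc$?
\end{question}

\begin{question}
Can $(*)$ be omitted from Theorem (C)?
Can $(\kappa^+,2^\lambda)$ be replaced there by $(\kappa,2^\lambda)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Bukovsky}
L.~Bukovsk\'y, \emph{Characterization of generic extensions of models of set theory},
Fund. Math. \textbf{83} (1973), 35--46.

\bibitem{DJ}
K.~Devlin and H.~Johnsbr{\aa}ten, \emph{The Souslin Problem},
Lecture Notes in Math. 405, Springer, 1974.

\bibitem{Fremlin}
D.~H. Fremlin, \emph{Measure Theory, Vol.~5: Set-theoretic Measure Theory},
Torres Fremlin, 2008.

\bibitem{H1}
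D.~Hathaway, \emph{A lower bound for generalized dominating numbers},
arXiv:1401.7948.

\bibitem{H2}
D.~Hathaway, \emph{Weak distributivity implying distributivity},
arXiv preprint, October 2014.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JP1}
T.~Jech and K.~Prikry, \emph{Ideals over uncountable sets: application of almost
disjoint functions and generic ultrapowers},
Mem. Amer. Math. Soc. \textbf{18} (1979), no.~214.

\bibitem{JP2}
T.~Jech and K.~Prikry, \emph{Cofinality of the partial ordering of functions from
$\omega_1$ into $\omega$ under eventual domination},
Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 25--32.

\bibitem{Jensen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy},
Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Miller}
A.~W. Miller, \emph{Some interesting problems}, arXiv:math/9604209.

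\bibitem{ST}
R.~M. Solovay and S.~Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem},
Ann. of Math. \textbf{94} (1971), 201--245.

\bibitem{Szymanski}
A.~Szyma\'nski, \emph{Some remarks on real-valued measurable cardinals},
Proc. Amer. Math. Soc. \textbf{104} (1988), 596--602.

\end{thebibliography}

\end{document}
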